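\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dex}{\partial_{ex}}
\newcommand{\lr}{\longleftrightarrow}

\title{A short proof of exponential decay in the\\ random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the random field Ising model (RFIM) above the critical temperature of the pure model, we give a short proof of the exponential decay and weak mixing theorems of Camia, Jiang and Newman. The proof applies in every dimension and to every external field, a range first reached by Ding, Song and Sun. It is an induction on the number of edges, which bounds the effect of a boundary condition by a connection probability in the random cluster model \emph{without} field. The induction step uses only the intermediate value theorem, the inequality of arithmetic and geometric means, and the FKG inequality. The same step also gives exponential decay at any temperature when the field is strong.
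\end{abstract}
\maketitle

\section{Introduction and two-dimensional results}

\subsection{Overview}
The RFIM of Imry and Ma \cite{IM75} is an Ising ferromagnet whose external field is sampled independently at each site. Its Gibbs state is unique in two dimensions \cite{AW90}, while in three dimensions long range order survives a weak field at low temperature \cite{BK88}. For $d=2$ and Gaussian fields, the averaged influence of the boundary is now known to decay exponentially at all temperatures \cite{DX21,AHP20}. Our main concern is with bounds that hold for every realization of the field.

Camia, Jiang and Newman \cite{CJN18} proved such a bound for the bimodal field in $d=2$, for all $\beta<\beta_c(2)$ and field strengths below a threshold $H_1(\beta)$. They compare the RFIM with a random cluster model in which the field is replaced by its absolute value. They must then locate the Kert\'esz line of that model and appeal to sharpness of its percolation transition.

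Ding, Song and Sun \cite{DSS23} removed the restrictions on the field and the dimension, by proving that the influence of the boundary on a spin is largest at zero field. Their proof is a double induction whose step requires an optimization in several real variables. Two recent proofs of their inequality \cite{ABBD26,Ho26}, designed for continuous spins, combine a double induction with a maximum principle for parabolic systems.

Here we prove the theorems of \cite{CJN18}, in the larger range of \cite{DSS23}, from an exact identity for a single edge (Lemma \ref{lemsplit}). The identity leads directly to a total variation bound (Proposition \ref{propFK}), which is Lemma 4 of \cite{CJN18} with the field on the right-hand side replaced by zero. For spin systems that themselves have no field, comparisons of this type go back to Newman \cite{New94}. We have not seen the bound for general fields elsewhere. The closest earlier argument is that of \cite{DSS23}, and Subsection \ref{secideas} describes what we take from it. As in \cite{DSS23}, the rate of decay comes from the classical theorem for the pure model.

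The rest of this section contains definitions and the two-dimensional statements, and Section \ref{secgen} contains the general ones. The identity and the comparison are proved in Section \ref{seccomp}. Sections \ref{secmix} and \ref{seccor} deduce the theorems and the corollary.

\subsection{Definitions}
For finite $\Lambda\subseteq\Z^d$, let $\dex\Lambda$ consist of the sites outside $\Lambda$ that are adjacent to $\Lambda$. Given $\beta\geq0$, a field $f\in\R^{\Z^d}$ and a boundary condition $\eta\in\{-1,+1\}^{\dex\Lambda}$, the Ising measure on $\{-1,+1\}^\Lambda$ is
\begin{equation}
P^f_{\Lambda,\eta}(\sigma)\propto\exp\Big[\beta\sum_{\{u,v\}\subseteq\Lambda}\sigma_u\sigma_v+\beta\sum_{u\in\Lambda,\,v\in\dex\Lambda}\sigma_u\eta_v+\sum_{u\in\Lambda}f_u\sigma_u\Big],
\end{equation}
where the first two sums run over adjacent pairs. Its expectation is written $\langle\cdot\rangle^f_{\Lambda,\eta}$. In the \textbf{RFIM}, $f=Hh$ with $H\geq0$ and $(h_u)$ i.i.d. The field is \textbf{bimodal} if $h_u$ is uniform on $\{-1,+1\}$.

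We write $\beta_c(d)$ for the critical inverse temperature when $f=0$, $|\cdot|$ for the Euclidean norm, and $\Lambda_L:=[-L,L]^d\cap\Z^d$ for integers $L\geq0$. For two measures on spin configurations, $TV_\Delta(\mu,\mu')$ is the maximum of $|\mu(A)-\mu'(A)|$ over events $A$ determined by the spins in $\Delta$.

\subsection{Two-dimensional results}
The first statement concerns a single spin.

\begin{theorem}\label{thmone}
Let $d=2$ and $0\leq\beta<\beta_c(2)$. There are $C_1,C_2\in(0,\infty)$, depending only on $\beta$, such that for all $H\geq0$, all realizations $h$ of the bimodal field and all $L$,
\begin{equation}
\sup_{\eta,\eta'}\left[\langle\sigma_0\rangle^{Hh}_{\Lambda_L,\eta}-\langle\sigma_0\rangle^{Hh}_{\Lambda_L,\eta'}\right]\leq C_2e^{-C_1L}.
\end{equation}
\end{theorem}

It follows from the \textbf{weak mixing} property:

\begin{theorem}\label{thmtwo}
In the setting of Theorem \ref{thmone}, for all finite $\Delta\subseteq\Lambda\subseteq\Z^2$,
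\begin{equation}
\sup_{\eta,\eta'}TV_\Delta\left(P^{Hh}_{\Lambda,\eta},P^{Hh}_{\Lambda,\eta'}\right)\leq\sum_{x\in\dex\Delta,\,y\in\dex\Lambda}e^{-C_1|x-y|}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thmone}, $\langle\cdot\rangle^{Hh}_{\Lambda,\eta}$ converges as $\Lambda\uparrow\Z^2$ to a limit $\langle\cdot\rangle^{Hh}$ that is independent of the boundary conditions, and for all $x,y\in\Z^2$,
\begin{equation}
0\leq\langle\sigma_x\sigma_y\rangle^{Hh}-\langle\sigma_x\rangle^{Hh}\langle\sigma_y\rangle^{Hh}\leq e^{-C_1|x-y|}.
\end{equation}
\end{corollary}

These statements contain Theorems 1 and 2 and Corollary 1 of \cite{CJN18}. There the constants may depend on $H$, and one assumes $H<H_1(\beta)$, with $H_1(\beta)$ infinite for $\beta\leq\frac12\log2$ and positive but finite for $\frac12\log 2<\beta<\beta_c(2)$.

\section{Results for general dimension}\label{secgen}

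\subsection{Statements}
Neither planarity nor the form of the field is needed above.

\begin{theorem}\label{thmgen}
Let $d\geq1$ and $0\leq\beta<\beta_c(d)$. There is $c=c(\beta,d)\in(0,\infty)$ such that for all $f\in\R^{\Z^d}$, all finite $\Delta\subseteq\Lambda\subseteq\Z^d$ and all boundary conditions $\eta,\eta'$,
\begin{equation}\label{eqgen}
TV_\Delta\left(P^f_{\Lambda,\eta},P^f_{\Lambda,\eta'}\right)\leq\sum_{x\in\dex\Delta}\ \sum_{y\in\dex\Lambda:\,\eta_y\neq\eta'_y}e^{-c|x-y|}.
\end{equation}
\end{theorem}

This includes Theorems 3 and 4 of \cite{CJN18}. For completeness we also recover Theorems 5 and 6 of that paper, which concern strong fields and are not used in the results above.

\begin{theorem}\label{thmlarge}
Let $d\geq1$, and suppose that the law of $h_0$ has no atom at $0$. For every $\beta\geq0$ there is $H_2(\beta)<\infty$ such that for almost every $h$, all $H>H_2(\beta)$ and all finite $\Delta\subseteq\Lambda\subseteq\Z^d$,
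\begin{equation}\label{eqlarge}
\sup_{\eta,\eta'}TV_\Delta\left(P^{Hh}_{\Lambda,\eta},P^{Hh}_{\Lambda,\eta'}\right)\leq\sum_{x\in\dex\Delta,\,y\in\dex\Lambda}C_3(x,h)e^{-|x-y|},
\end{equation}
where $C_3(x,h)<\infty$ does not depend on $\beta,H,\Delta,\Lambda$. For the bimodal field, \eqref{eqlarge} holds for every $h$ with $C_3=1$.
\end{theorem}

\subsection{Ideas of the proofs}\label{secideas}
Take two copies of the model in which a boundary spin $\sigma_u$ has opposite values, and let $v$ be a neighbor of $u$. As in the Edwards--Sokal construction \cite{ES88}, each copy is a mixture of two measures. In one the edge $\{u,v\}$ is deleted, and in the other $\sigma_v$ is frozen to the value of $\sigma_u$. In a field, the two copies have different mixing weights. We make the weights equal by shifting the field at $v$, by the same amount in both copies. The common odds of freezing are then bounded by a geometric mean. The corresponding arithmetic mean is, by induction, at most the odds that the edge is open in the zero-field random cluster model.

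The idea of an induction through mixtures, with a common adjustable field at $v$, is due to Ding, Song and Sun \cite[Section 2]{DSS23}. They fix the mixing weight at its zero-field value. No single shift can then be expected to represent both copies, so they replace the identity by an inequality between magnetizations, whose proof is the technical part of their paper. We leave the weight free, and this makes the identity exact. Their auxiliary lemma is then not needed, and the induction controls total variation distances directly.

\section{Comparison with the zero-field random cluster model}\label{seccomp}

All our results are trivial for $\beta=0$, so from now on $\beta>0$. Let $G=(V,E)$ be a finite graph, $f\in\R^V$, $S\subseteq V$ and $\xi\in\{-1,+1\}^S$. The Ising measure with the spins in $S$ frozen to $\xi$ is
\[
\mu^\xi_{G,f}(\sigma)\propto1_{\{\sigma_S=\xi\}}\exp\Big[\beta\sum_{\{u,v\}\in E}\sigma_u\sigma_v+\sum_{u\in V}f_u\sigma_u\Big],\qquad\sigma\in\{-1,+1\}^V.
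\]
The zero-field \textbf{random cluster measure} wired on $S$ is
\[
\phi^S_G(\omega)\propto(e^{2\beta}-1)^{|\omega|}\,2^{k_S(\omega)},\qquad\omega\subseteq E,
\]
where $k_S(\omega)$ counts the components of $(V,\omega)$ that do not meet $S$. The edges of $\omega$ are called \textbf{open} and the others \textbf{closed}. We write $A\lr B$ if some component meets both $A$ and $B$. The only fact quoted in this section is the FKG inequality: increasing events are positively correlated under $\phi^S_G$ (see \cite[Theorem 3.8]{Gri06}, with $S$ identified to one vertex).

Given an edge $b=\{u,v\}$ with $u\in S$ and $v\notin S$, we use the notation
\begin{equation}\label{eqnot}
G':=(V,E\setminus\{b\}),\qquad S':=S\cup\{v\},\qquad s:=\xi_u,
\end{equation}
and we let $\xi'$ be the extension of $\xi$ to $S'$ with $\xi'_v=s$.

\begin{lemma}\label{lemsplit}
There are $r\geq0$ and a field $f'$, with $f'=f$ off $v$ and $|f'_v-f_v|\leq\beta$, such that for both choices of sign
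\begin{equation}\label{eqsplit}
\mu^{\pm\xi}_{G,f}=\frac{\mu^{\pm\xi}_{G',f'}+r\,\mu^{\pm\xi'}_{G',f'}}{1+r}.
\end{equation}
Moreover,
\begin{equation}\label{eqr}
r\leq(e^{2\beta}-1)\sqrt{q_+q_-},\qquad\text{where }q_\pm:=\mu^{\pm\xi}_{G',f'}(\sigma_v=\pm s).
\end{equation}
\end{lemma}

\begin{proof}
For $t\in[-\beta,\beta]$, let $f^t$ be obtained from $f$ by adding $ts$ at $v$. When $\sigma_S=\pm\xi$, the edge $b$ contributes $\pm\beta s\sigma_v$ to the exponent. So the density of $\mu^{\pm\xi}_{G,f}$ with respect to $\mu^{\pm\xi}_{G',f^t}$ is proportional to $e^{(\pm\beta-t)s\sigma_v}$, and hence to
\[
1+\big(e^{2(\beta\mp t)}-1\big)1_{\{\sigma_v=\pm s\}}.
\]
Conditioning $\mu^{\pm\xi}_{G',f^t}$ on $\sigma_v=\pm s$ gives $\mu^{\pm\xi'}_{G',f^t}$. Therefore \eqref{eqsplit} holds with $f'=f^t$ and with $r$ replaced by
\[
r_\pm(t):=\big(e^{2(\beta\mp t)}-1\big)\,\mu^{\pm\xi}_{G',f^t}(\sigma_v=\pm s).
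\]
The functions $r_\pm$ are continuous and nonnegative, and $r_+(\beta)=r_-(-\beta)=0$. By the intermediate value theorem, they take a common value $r$ at some $t$. For this $t$,
\[
r^2=r_+(t)r_-(t)=\big(e^{4\beta}-2e^{2\beta}\cosh(2t)+1\big)q_+q_-\leq(e^{2\beta}-1)^2q_+q_-.\qedhere
\]
\end{proof}

\begin{proposition}\label{propFK}
For all $G,f,S,\xi$ as above and all $\Delta\subseteq V$,
\begin{equation}\label{eqFK}
TV_\Delta\left(\mu^{\xi}_{G,f},\mu^{-\xi}_{G,f}\right)\leq\phi^S_G(S\lr\Delta).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|E|$, for all $f,S,\xi,\Delta$ at once. Suppose first that no edge joins $S$ to $V\setminus S$; this includes the case $E=\emptyset$. The two measures then have the same marginal on $V\setminus S$. So the left side of \eqref{eqFK} is $0$ if $\Delta\cap S=\emptyset$, and otherwise the right side is $1$.

Now let $b=\{u,v\}$ be an edge with $u\in S$ and $v\notin S$. For $\omega\subseteq E\setminus\{b\}$ we have $k_S(\omega\cup\{b\})=k_{S'}(\omega)$. This number is $k_S(\omega)$ if $S\lr v$ in $\omega$, and $k_S(\omega)-1$ if not. Consequently,
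\begin{align*}
R&:=\frac{\phi^S_G(b\text{ open})}{\phi^S_G(b\text{ closed})}=(e^{2\beta}-1)\,\frac{1+\phi^S_{G'}(S\lr v)}{2},\\
a_0&:=\phi^S_G(S\lr\Delta\mid b\text{ closed})=\phi^S_{G'}(S\lr\Delta),\\
a_1&:=\phi^S_G(S\lr\Delta\mid b\text{ open})=\phi^{S'}_{G'}(S'\lr\Delta).
\end{align*}
The FKG inequality gives $a_0\leq a_1$.

Take $f'$ and $r$ from Lemma \ref{lemsplit}. The induction hypothesis on $G'$, with $\{v\}$ in place of $\Delta$, yields
\[
2\sqrt{q_+q_-}\leq q_++q_-=1+\mu^{\xi}_{G',f'}(\sigma_v=s)-\mu^{-\xi}_{G',f'}(\sigma_v=s)\leq1+\phi^S_{G'}(S\lr v).
\]
Thus $r\leq R$ by \eqref{eqr}. Applying the induction hypothesis to each of the two terms in \eqref{eqsplit}, we conclude that
\[
TV_\Delta\left(\mu^{\xi}_{G,f},\mu^{-\xi}_{G,f}\right)\leq\frac{a_0+ra_1}{1+r}\leq\frac{a_0+Ra_1}{1+R}=\phi^S_G(S\lr\Delta).\qedhere
\]
\end{proof}

\begin{remark}
Both proofs allow edge-dependent couplings $J_b\neq0$ of either sign. One gives $b$ the weight $e^{2|J_b|}-1$ in $\phi^S_G$, replaces $\beta$ by $|J_b|$ in the step that removes $b$, and sets $s:=\operatorname{sgn}(J_b)\xi_u$ in \eqref{eqnot}. So \eqref{eqFK} also holds for spin glasses in arbitrary fields. For a ferromagnet, let $S$ be one extra vertex, joined to each $x$ with coupling $g_x\geq0$, and let $\Delta=\{o\}$. Then \eqref{eqFK} becomes the inequality $\langle\sigma_o\rangle^{f+g}-\langle\sigma_o\rangle^{f-g}\leq2\langle\sigma_o\rangle^{g}$ of \cite{DSS23}.
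\end{remark}

\section{Weak mixing property}\label{secmix}

\subsection{Weak mixing above the critical temperature}
We use the classical exponential decay for the pure Ising model. For $\beta<\beta_c(d)$ there is $c=c(\beta,d)>0$ such that, for every finite subgraph $G$ of $\Z^d$ and all vertices $x,y$ of $G$,
\begin{equation}\label{eqpure}
\phi^{\{y\}}_G(y\lr x)=\langle\sigma_x\sigma_y\rangle_G\leq\langle\sigma_x\sigma_y\rangle^+_{\Z^d}\leq e^{-c|x-y|}.
\end{equation}
Both expectations are at zero field, the first on $G$ with no frozen spins and the second in the infinite volume plus state. The equality is \cite[Theorem 1.16]{Gri06}, since wiring a single vertex has no effect. The first inequality is Griffiths' inequality. The second is the theorem of Aizenman, Barsky and Fern\'andez \cite{ABF87}, in the form stated in \cite[Theorem 2.1]{DCT16}.

\begin{proof}[Proof of Theorem \ref{thmgen}]
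By the triangle inequality, we may assume that $\eta$ and $\eta'$ differ at exactly one site $y$. Let $G$ be the subgraph of $\Z^d$ induced by $\Lambda\cup\{y\}$. We absorb the other boundary spins into the field by setting $\tilde f_y:=0$ and
\begin{equation}\label{eqabsorb}
\tilde f_v:=f_v+\beta\sum_{z\in\dex\Lambda\setminus\{y\}:\,|z-v|=1}\eta_z,\qquad v\in\Lambda.
\end{equation}
With $S=\{y\}$ and $\xi=\eta_y$, the marginals on $\Lambda$ of $\mu^{\xi}_{G,\tilde f}$ and $\mu^{-\xi}_{G,\tilde f}$ are $P^f_{\Lambda,\eta}$ and $P^f_{\Lambda,\eta'}$. Since $y\notin\Delta$, every path from $y$ to $\Delta$ contains a site of $\dex\Delta$, possibly $y$ itself. Proposition \ref{propFK} and \eqref{eqpure} therefore give
\[
TV_\Delta\left(P^f_{\Lambda,\eta},P^f_{\Lambda,\eta'}\right)\leq\phi^{\{y\}}_G(y\lr\Delta)\leq\sum_{x\in\dex\Delta}e^{-c|x-y|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmone} and \ref{thmtwo}]
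Let $C_1:=c(\beta,2)/2$. Theorem \ref{thmtwo} follows from \eqref{eqgen} with $f=Hh$. For Theorem \ref{thmone}, take $\Delta=\{0\}$ and $\Lambda=\Lambda_L$. The sum in \eqref{eqgen} has at most $16(2L+1)$ terms, each with $|x-y|\geq L$. So the two magnetizations differ by at most $32(2L+1)e^{-cL}$, which is at most $C_2e^{-C_1L}$ for a suitable $C_2=C_2(\beta)$.
\end{proof}

\subsection{Weak mixing in a strong field}
When $|f_v|$ is large, one of $q_+,q_-$ in \eqref{eqr} is small. This gives a bound in the spirit of disagreement percolation \cite{BM94}. For $\rho\in[0,1]^V$, let $Q_G$ be the measure under which each oriented edge $(u,v)$ of $G$ is open with probability $\rho_v$, independently of all others. We write $A\to B$ if an open oriented path, possibly of length zero, leads from $A$ to $B$.

\begin{lemma}\label{lemlarge}
If $\rho_v\geq\min\{1,e^{2\beta+\beta\deg_G(v)-|f_v|}\}$ for every $v\notin S$, then for all $\xi$ and $\Delta$,
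\[
TV_\Delta\left(\mu^{\xi}_{G,f},\mu^{-\xi}_{G,f}\right)\leq Q_G(S\to\Delta).
\]
\end{lemma}

\begin{proof}
We follow the induction of Proposition \ref{propFK}; its first case is unchanged. In the second case,
\[
w:=|f'_v|-\beta\deg_{G'}(v)\geq|f_v|-\beta\deg_G(v),
\]
so $(G',f')$ inherits the hypothesis on $\rho$. Under $\mu^{\pm\xi}_{G',f'}$, whatever the other spins are, $\sigma_v$ opposes the sign of $f'_v$ with probability at most $e^{-2w}$. Hence $q_+q_-\leq e^{-2w}$ (trivially so if $w\leq0$), and \eqref{eqr} gives $r/(1+r)\leq\min\{1,e^{2\beta-w}\}\leq\rho_v$.

Put $a_0:=Q_{G'}(S\to\Delta)$ and $a_1:=Q_{G'}(S'\to\Delta)\geq a_0$. By \eqref{eqsplit} and the induction hypothesis, the total variation distance is at most
\[
\frac{a_0+ra_1}{1+r}\leq(1-\rho_v)a_0+\rho_va_1=Q_G(S\to\Delta).
\]
For the equality, condition on the state of $(u,v)$; the state of $(v,u)$ is irrelevant because $u\in S$.
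\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlarge}]
Let $\epsilon:=1/(8de^2)$. Choose $\delta>0$ with $Prob(|h_0|<\delta)\leq\epsilon$, taking $\delta=1$ for the bimodal field, and set
\[
H_2(\beta):=\frac{(2d+2)\beta+\log(1/\epsilon)}{\delta},\qquad
\rho_v:=\begin{cases}1,&|h_v|<\delta,\\ \epsilon,&|h_v|\geq\delta.\end{cases}
\]
Let $Q^h$ be the corresponding oriented percolation measure on $\Z^d$. For $f=Hh$, the field \eqref{eqabsorb} satisfies $|\tilde f_v|-\beta\deg_G(v)\geq H|h_v|-2d\beta$ on $\Lambda$. So for $H>H_2(\beta)$ we may use Lemma~\ref{lemlarge} in place of Proposition \ref{propFK} in the proof of Theorem \ref{thmgen}. This bounds the left side of \eqref{eqlarge} by $\sum_{x\in\dex\Delta,\,y\in\dex\Lambda}Q^h(y\to x)$.

The $\rho_v$ are independent, with mean at most $2\epsilon$. Summing over self-avoiding paths and averaging over $h$, we obtain for $x\neq y$
\[
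\mathbb{E}\,Q^h(y\to x)\leq\sum_{n\geq|x-y|}(4d\epsilon)^n\leq e^{-2|x-y|},
\]
and the resulting bound is trivial for $x=y$. For the bimodal field $Q^h$ does not depend on $h$, so we are done. In general we finish as in \cite{CJN18}: the variable $C_3(x,h):=\sum_ye^{|x-y|}Q^h(y\to x)$ has finite mean, so it is almost surely finite for all $x$, and \eqref{eqlarge} follows.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{seccor}

The argument works for every $d$, every $\beta<\beta_c(d)$ and every field $f$.

\begin{proof}[Proof of Corollary \ref{cor}]
If $\Lambda\supseteq\Lambda_L$, the marginal of $P^f_{\Lambda,\eta}$ on $\Lambda_L$ is a mixture of the measures $P^f_{\Lambda_L,\zeta}$. For fixed $\Delta$, the bound \eqref{eqgen} for $\Lambda_L$ tends to $0$ as $L\to\infty$, uniformly in the boundary conditions. So the infinite volume limit exists and does not depend on them.

Fix $\Lambda\ni x,y$ and $\eta$, and let $p:=P^f_{\Lambda,\eta}(\sigma_y=+1)$. The covariance of $\sigma_x$ and $\sigma_y$ under $P^f_{\Lambda,\eta}$ equals
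\[
4p(1-p)\left[P^f_{\Lambda,\eta}(\sigma_x=+1\mid\sigma_y=+1)-P^f_{\Lambda,\eta}(\sigma_x=+1\mid\sigma_y=-1)\right].
\]
It is nonnegative by the FKG inequality for Ising spins \cite{FKG71}. Apply Proposition \ref{propFK} to the graph induced by $\Lambda$, with $\eta$ absorbed into the field, $S=\{y\}$ and $\Delta=\{x\}$. By \eqref{eqpure}, the bracket is at most $e^{-c|x-y|}$. Since $4p(1-p)\leq1$, letting $\Lambda\uparrow\Z^d$ finishes the proof.
\end{proof}

\end{document}
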